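# Solving the closure condition of E theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

West has shown that the local transformations of E theory close, on fields with arbitrary dependence on the extended spacetime, if their parameters obey a quadratic constraint. The usual gauge parameters of supergravity violate this constraint. We prove that it places no restriction on the parameters at any finite level. Arbitrary parameters up to a given level can be completed, by terms linear in higher level coordinates, so that they belong to a Lie algebra on which the constraint holds exactly. The supergravity gauge transformations, and the ancillary transformations that they generate, then act on the vierbein with no section condition. We show that infinitely many coordinates are needed for this. In the IIA theory at level zero (Siegel theory) we prove that the first derivatives of a closing set of parameters span at most 101 dimensions, while general coordinate and two form gauge transformations require 145.

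## 1. Introduction

E theory was introduced by West [1,2] as the non-linear realisation of $E_{11}\otimes_s l_1$, where $l_1$ is the vector representation. Its spacetime has one coordinate for each generator of $l_1$, the first eleven being the familiar $x^\mu$. The general coordinate and gauge transformations of its fields were combined into a single formula in reference [3].

Transformations of the same type occur in Siegel theory, also called double field theory [4,5], and in its exceptional analogues [6]. There they are made to close by imposing a section condition on all fields and parameters. From $E_8$ onwards even this is not enough, and one must add further local rotations known as ancillary transformations [7,8]. For $E_{11}$ itself, closure with a section condition and ancillary transformations was established by Bossard, Kleinschmidt and Sezgin [9].

The section condition has been weakened in several ways. Graña and Marqués found joint constraints on fields and parameters, which are solved by Scherk-Schwarz ansätze [10], see also [11]. A weakly constrained theory on a torus is known to quartic order [12]. In all these works the fields remain restricted.

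West [13] proposed to leave the fields free. He showed that two transformations close if their parameters satisfy an equation $C_\alpha=0$. An ordinary diffeomorphism and an ordinary gauge transformation do not satisfy it, and he suggested that the unwanted terms could be balanced by derivatives along the extra coordinates. Whether such solutions exist was left open. So was the question of whether the commutator of two solutions is again compatible with them, which is needed if one is to have an algebra. Glennon and West [14] have since found low level conditions on the parameters from the invariance of the equations of motion, and they asked how these are related to the closure condition.

The main result of this paper is the following.

**For any level $L$, all parameters with components up to level $L$, depending arbitrarily on the coordinates up to level $L$, are the truncations of members of one Lie algebra of parameters on which $C_\alpha=0$ holds exactly.**

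No condition is placed on the fields, the transformation law of reference [3] is not modified, and $E_{11}$ is not truncated. Our results concern the algebra of the transformations. We do not prove that any equation of motion is invariant.

Section two collects the facts about $E_{11}$ that we use. In section three we show that West's condition is necessary as well as sufficient, and we give a simple solution. In section four we establish a property of the higher level coordinates, from which the main result is derived in section five. In section six we show that the balancing suggested in [13] is impossible in Siegel theory.

We borrow two ideas from mathematics. The first is the standard lift of an infinitesimal automorphism of a vector bundle to a vector field linear in the fibre coordinates [15]. The second is the use of the Borel fixed point theorem to bound the dimension of a space of matrices [16,17].

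## 2. A short review of E theory

We use the conventions of reference [13]. The algebra is
$$
[R^\alpha,R^\beta]=f^{\alpha\beta}{}_\gamma R^\gamma,\qquad [R^\alpha,l_\Pi]=-(D^\alpha)_\Pi{}^\Sigma\, l_\Sigma . \tag{2.1}
$$
An element $T=T_\alpha R^\alpha$ of $E_{11}$ will always be a finite sum. We write $D(T)=T_\alpha D^\alpha$, so that $D([T,T'])=[D(T),D(T')]$. Adjoint indices are raised and lowered with the Killing form $(\ ,\ )$.

In eleven dimensions the generators at levels zero, one and two are $K^a{}_b$, $R^{a_1a_2a_3}$ and $R^{a_1\ldots a_6}$. Those of the vector representation begin with $P_a$, $Z^{a_1a_2}$, $Z^{a_1\ldots a_5}$ and $Z^{a_1\ldots a_7,b}$. Each level is finite dimensional, so every row and every column of $D(T)$ has finitely many non-zero entries.

We label the weight of a generator $l_\Pi$ of level $\ell$ by $m=(m_1,\ldots,m_{11})$. Here $m_a$ is the number of its upper indices equal to $a$ minus the number of its lower indices equal to $a$, and $\sum_a m_a=3\ell-1$. The generators with $\ell\ge1$ are obtained from $Z^{a_1a_2}$ by repeated commutators with $R^{a_1a_2a_3}$, so they have all $m_a\ge0$. A root $\beta$ of level $k$ is labelled in the same way by $n$, with $\sum_a n_a=3k$. The Killing form gives
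$$
(\mu-\mu')^2=\sum_a(m_a-m'_a)^2-(\ell-\ell')^2,\qquad (\mu,\beta)=\sum_a m_an_a-\ell k . \tag{2.2}
$$

We need three standard facts [18].

- $E_{11}$ is simple, as its Cartan matrix is indecomposable and invertible.
- Every root has $\beta^2\le2$, and real roots have multiplicity one.
- The Chevalley generators act locally nilpotently on the adjoint representation, on the vector representation and on its graded dual. The weights and their multiplicities are invariant under reflections in real roots.

The fields are contained in the vierbein $E=D(g_E)$, where $g_E$ is a group element of $E_{11}$ that depends on the coordinates $z^\Pi$. It is defined up to local transformations $\delta E=E\,D(h)$, with $h$ in the Cartan involution invariant subalgebra $I_c(E_{11})$. Each component of a field or parameter is taken to be a smooth function of finitely many coordinates, which may be of any level.

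## 3. Local transformations and their closure

For a parameter $\Lambda^\Pi$ we define the matrix $X$ and the element $N$ by
$$
X_\Sigma{}^\Pi=\partial_\Sigma\Lambda^\Pi,\qquad N(X)=R^\alpha\,(D_\alpha)_\Pi{}^\Sigma X_\Sigma{}^\Pi . \tag{3.1}
$$
We also write $N(\Lambda)$ for $N(X)$. We call $\Lambda$ *admissible* if, for each $\alpha$, only finitely many terms in the sum over $\Pi$ and $\Sigma$ are not identically zero, and if only finitely many $\alpha$ contribute to $N$. No question of convergence or ordering then arises.

The local transformation of references [3,13] is
$$
\delta_\Lambda E={\cal L}_\Lambda E,\qquad {\cal L}_\Lambda=\Lambda^\Pi\partial_\Pi+D(N(\Lambda)). \tag{3.2}
$$
The Lie bracket $[\Lambda_1,\Lambda_2]=\Lambda_1\cdot\partial\Lambda_2-\Lambda_2\cdot\partial\Lambda_1$ has the matrix of derivatives
$$
X_{12}=\Lambda_1\cdot\partial X_2-\Lambda_2\cdot\partial X_1+[X_1,X_2]. \tag{3.3}
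$$
If $\Lambda_1$, $\Lambda_2$ and their bracket are admissible, it follows that
$$
[{\cal L}_{\Lambda_1},{\cal L}_{\Lambda_2}]={\cal L}_{[\Lambda_1,\Lambda_2]}+D(C), \tag{3.4}
$$
where
$$
C=\Lambda_1\cdot\partial N_2-\Lambda_2\cdot\partial N_1+[N_1,N_2]-N([\Lambda_1,\Lambda_2])=[N_1,N_2]-N([X_1,X_2]). \tag{3.5}
$$
The equation $C=0$ is West's closure condition. In equation (3.5) of [13] the two terms appear with the other relative sign. The sign given here is the one for which two diffeomorphisms close, and it reproduces equation (5.3.4) of that paper.

**On unconstrained fields the condition $C=0$ is also necessary for closure.** Suppose that on every vierbein the commutator equals ${\cal L}_{\Lambda_3}E+E\,D(h)$, where $\Lambda_3$ does not depend on the fields but $h\in I_c(E_{11})$ may do so. Put $\Delta=[\Lambda_1,\Lambda_2]-\Lambda_3$ and take $g_E=e^{\phi(z)}$ with $\phi$ in the Cartan subalgebra. Then
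$$
\Delta\cdot\partial\phi+e^{-{\rm ad}\,\phi}\big(C+N(\Delta)\big)=h . \tag{3.6}
$$
Since $h$ has no Cartan component and $\partial\phi$ is arbitrary, we find that $\Delta=0$ and that $C$ has no Cartan component. The components of $h$ along the roots $\beta$ and $-\beta$ are tied together by the involution, whereas $e^{-{\rm ad}\,\phi}$ rescales them by inverse factors. Hence $C=0$.

The usual parameters fail this test. A diffeomorphism $\xi^\mu(x)$ has $N=\partial_\mu\xi^\nu K^\mu{}_\nu$, and a three form gauge transformation $\lambda_{\mu\nu}(x)$ has $N=-\partial_\mu\lambda_{\nu\rho}R^{\mu\nu\rho}$ [13]. For this pair
$$
C=-2\,\partial_\sigma\xi^\tau\,\partial_\mu\lambda_{\nu\tau}\,R^{\sigma\mu\nu}. \tag{3.7}
$$

An example shows how higher level coordinates can repair this. Let $w$ be the coordinate of the level three generator with $m=(0,0,0,2,1,1,1,1,1,1,0)$, and let $\partial^{ab}=\partial/\partial x_{ab}$. Consider
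$$
\Lambda_1\cdot\partial=x^1\partial_2+x^4\partial_w,\qquad \Lambda_2\cdot\partial=x^4\partial^{23}+w\,\partial^{13},\qquad \Lambda_3\cdot\partial=x^4\partial^{13}. \tag{3.8}
$$
By equation (2.2), the weight of $w$ is at squared distance $6$ from that of $P_4$ and $8$ from that of $Z^{13}$. Neither difference is a root, so the terms involving $w$ do not contribute to $N$. Thus $N_1=K^1{}_2$, $N_2=\kappa R^{234}$ and $N_3=\kappa R^{134}$, with a common constant $\kappa\neq0$.

The only non-zero brackets are $[N_1,N_2]=N_3$ and $[\Lambda_1,\Lambda_2]=\Lambda_3$. We therefore have a three dimensional algebra with $C=0$. Without the terms involving $w$, the bracket of $\Lambda_1$ and $\Lambda_2$ would vanish and we would have $C=N_3$. The added terms are invisible in $N$, but their bracket is not.

## 4. The higher level coordinates of the extended spacetime

We now show that there is an inexhaustible supply of such terms. By a column $u=(u_\Sigma)$ or a row $v=(v^\Pi)$ we mean one with finitely many non-zero entries. The parameter $\Lambda^\Pi=(z^\Sigma u_\Sigma)v^\Pi$ has $X=uv$, and
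$$
(T,N(uv))=v\,D(T)\,u\qquad\text{for all }T\in E_{11}. \tag{4.1}
$$

We use the following terms.

- A column $u$ and a row $v$ are *disconnected* if $vu=0$ and $N(uv)=0$.
- Two weights are *distant* if $(\mu-\nu)^2>2$. A column and a row are distant if every weight occurring in one is distant from every weight occurring in the other.
- A pair $(u,v)$ *avoids* a collection of rows and columns if $u$ is disconnected from all its rows and $v$ from all its columns.

If $u$ and $v$ are distant, then every individual term in $vu$ and in $vD(T)u$ vanishes. In particular they are disconnected.

Reflecting the weight of $Z^{45678}$ in the root of $R^{123}$ gives the level four weight
$$
\mu_0:\quad m=(2,2,2,1,1,1,1,1,0,0,0). \tag{4.2}
$$
Let $\gamma$ be the root of $K^{10}{}_{11}$, and let $\delta$, with $n=(0,0,1,\ldots,1)$, be the null root of the affine subalgebra $E_9$. Then $\gamma+s\delta$ is a real root for every integer $s$, and $(\mu_0,\gamma+s\delta)=-5s$. Reflection in it gives the weights
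$$
\mu_s=\mu_0+5s\gamma+5s^2\delta , \tag{4.3}
$$
which have multiplicity one.

For a weight $\nu$ with labels $m_a$, equation (2.2) gives $(\nu,\delta)=-(1+m_1+m_2)$. Hence
$$
(\mu_s-\nu)^2=(\mu_0-\nu)^2-10s\,(m_{10}-m_{11})+10s^2(1+m_1+m_2). \tag{4.4}
$$
The coefficient of $s^2$ is positive unless $\nu$ is the weight of $P_1$ or $P_2$. In those two cases the right-hand side equals $6$ for all $s$. The same holds for the weight $\mu'_s$ obtained from $\mu_s$ by exchanging the eighth and ninth labels. We conclude that

**(A) For large $s$ the weights $\mu_s$ and $\mu'_s$ are distant from all members of any given finite set of weights.**

This has the following consequence.

**(B) Given a real number $c$, an element $T\in E_{11}$ and a finite collection of rows and columns, there is a pair $(u,v)$ which avoids the collection and has $vu=c$ and $N(uv)=T$.**

To prove it, let $S$ be the set of those $T$ for which the statement holds with $c=0$ for every finite collection.

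First, $S$ contains $K^9{}_8$. Take $u$ to be the unit column of weight $\mu_s$ and $v$ the unit row of weight $\mu'_s$, with $s$ large. This pair avoids the collection by (A), and $vu=0$. The difference $\mu_s-\mu'_s$ is the root of $K^8{}_9$, and its scalar product with $\mu'_s$ is $-1$. Hence $vD(K^8{}_9)u\neq0$, while all other basis generators give zero. So $N(uv)$ is a non-zero multiple of $K^9{}_8$, and we may rescale $u$.

Second, $S$ is a vector space. Having chosen a pair $(u,v)$, add $u$ and $v$ to the collection and choose a second pair $(u',v')$ which avoids the enlarged collection. The cross terms then vanish. The pair $(u+u',v+v')$ avoids the original collection, and its values of $c$ and $N$ are the sums of those of the two pairs.

Third, $S$ is an ideal. Let $R$ be a Chevalley generator and $G=e^{tD(R)}$. By local nilpotence, $G$ preserves the finiteness of rows and columns. The map $u\to Gu$, $v\to vG^{-1}$ preserves $vu$, and by equation (4.1) it sends $N(uv)$ to $e^{t\,{\rm ad}R}N(uv)$. It therefore preserves disconnectedness. Given $T\in S$ and a collection, we transform the collection by $G^{-1}$, choose a pair for $T$, and transform back. This shows that $e^{t\,{\rm ad}R}T\in S$. As this is a polynomial in $t$, we have $[R,T]\in S$.

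Since $E_{11}$ is simple, $S=E_{11}$. For general $c$, start with $c$ times the unit column of weight $\mu_s$ and the unit row of the same weight. This pair has $vu=c$. Adding to it, as above, a pair with $c=0$, we can adjust $N$ to any value. This proves (B).

**(C) Given elements $\theta_{ij}\in E_{11}$, $i,j=1,\ldots,p$, and a finite collection, there are pairs $(u_i,v^i)$ which avoid the collection and satisfy**
$$
v^ju_i=\delta_i^j,\qquad N(u_iv^j)=\theta_{ij}. \tag{4.5}
$$

Indeed, use (B) to choose $p^2$ pairs $(u_{ij},v_{ij})$ in turn, with $c=\delta_{ij}$ and $T=\theta_{ij}$, each avoiding the collection and all the earlier pairs. Put $u_i=\sum_k u_{ik}$ and $v^j=\sum_k v_{kj}$. Only the pair $(u_{ij},v_{ij})$ contributes to equation (4.5).

## 5. The solution of the closure condition

### 5.1 The result

Fix a level $L\geq 0$, and let $z^I$ denote the finitely many coordinates of level at most $L$. We call them the low coordinates. Consider all pairs $(\Lambda,T)$, where the $\Lambda^I$ are arbitrary smooth functions of the low coordinates and $T=T_\alpha R^\alpha$ is a finite sum whose coefficients are also such functions. These pairs form a Lie algebra with the bracket
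$$
\Lambda_{12}=[\Lambda_1,\Lambda_2],\qquad T_{12}=\Lambda_1\cdot\partial T_2-\Lambda_2\cdot\partial T_1+[T_1,T_2]. \tag{5.1}
$$

**There is a linear map from the pairs $(\Lambda,T)$ to admissible parameters $\hat\Lambda$ with the following properties.**

**(i) The low components of $\hat\Lambda$ are the $\Lambda^I$. The others are linear in the coordinates above level $L$.**

**(ii) $N(\hat\Lambda)=T$ at every point of the extended spacetime.**

**(iii) The bracket $[\hat\Lambda_1,\hat\Lambda_2]$ is the image of $(\Lambda_{12},T_{12})$.**

Substituting (ii) and (iii) into the first form of equation (3.5) gives $C=0$. Hence the $\hat\Lambda$ form a Lie algebra, and
$$
[{\cal L}_{\hat\Lambda_1},{\cal L}_{\hat\Lambda_2}]={\cal L}_{[\hat\Lambda_1,\hat\Lambda_2]} \tag{5.2}
$$
on fields with any dependence on the extended spacetime.

The *completion* of a parameter $\Lambda$ is the image of $(\Lambda,N(\Lambda))$. It produces the same $E_{11}$ rotation of the vierbein and the same shift of the low coordinates as $\Lambda$ does. This gives the result stated in the introduction.

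### 5.2 The construction

We first need a representation of $E_{11}$ by matrices with zero diagonal. Take a basis of root vectors $R^\beta$ together with Cartan generators $H_k$ dual to the simple roots $\alpha_k$. Let $a(T)$ be the matrix of ${\rm ad}\,T$, so that $a(T)_{\beta\beta'}$ is the coefficient of the basis element $\beta$ in the commutator of $T$ with the basis element $\beta'$. Define
$$
r(T)={1\over2}\begin{pmatrix}a-a^t&a+a^t\\ a+a^t&a-a^t\end{pmatrix}, \tag{5.3}
$$
where $t$ is the ordinary transpose, and label the two halves of the index set by $+$ and $-$. This matrix is conjugate to ${\rm diag}(a,-a^t)$ by a fixed change of basis, so $r$ is a representation. Its diagonal vanishes, each row and column has finitely many non-zero entries, and $r_{ji}=\pm r_{ij}$.

The components of $T=\sum_k t_kH_k+\sum_\beta T_\beta R^\beta$ can be read off from $r(T)$:
$$
t_k=r_{\alpha_k+,\,\alpha_k-},\qquad T_\beta=-{r_{\beta+,\,H_k+}+r_{\beta+,\,H_k-}\over\beta(H_k)} . \tag{5.4}
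$$
In the second formula we fix, for each $\beta$, one $k$ with $\beta(H_k)\ne0$. The two entries used there depend only on the parts of $T$ in the root spaces $\pm\beta$. Listing all the entries in equation (5.4), we obtain positions $(i_n,j_n)$ with $i_n\neq j_n$, and fixed elements $\tau_n\in E_{11}$, such that
$$
T=\sum_{n=1}^\infty r(T)_{i_nj_n}\,\tau_n . \tag{5.5}
$$
For a given $T$, both $r(T)_{i_nj_n}$ and $r(T)_{j_ni_n}$ vanish for all but finitely many $n$.

To the pair $(\Lambda,T)$ we associate the block diagonal matrix
$$
M={\rm diag}\big(\partial_I\Lambda^J,\ r(T),\ r(T),\ \ldots\big), \tag{5.6}
$$
with one copy of $r(T)$ for each $n$. By equations (3.3) and (5.1),
$$
M_{12}=\Lambda_1\cdot\partial M_2-\Lambda_2\cdot\partial M_1+[M_1,M_2]. \tag{5.7}
$$

We now attach a column $u_i$ and a row $v^i$ to each index $i$ of $M$. Divide the indices into cells of three kinds.

1. The indices of the first block form one cell.
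2. In the $n$th copy of $r$, the indices $i_n$ and $j_n$ form one cell.
3. Every other index is a cell by itself.

Arrange this countable set of cells in a sequence so that, within each copy of $r$, the cell of the second kind comes before all the others. We treat the cells in this order. At step $q$, let the collection consist of all rows and columns chosen so far, together with all unit columns $e_\Sigma$ and unit rows $e^\Pi$ of level at most $L+q$.

For the cell of the first kind we use (C) to arrange that
$$
N(u_Iv^J)=-N(e_Ie^J). \tag{5.8}
$$
For a cell of the second kind we use (C) to arrange that
$$
N(u_{i_n}v^{j_n})=\tau_n,\qquad N(u_{j_n}v^{i_n})=0 , \tag{5.9}
$$
the diagonal values being immaterial. For a cell of the third kind we use (A). We take the unit column and unit row of a weight $\mu_s$ which is distant from every weight occurring in the collection.

These choices have four consequences.

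(a) $v^ju_i=\delta^j_i$ for all $i$ and $j$.

(b) The $u_i$ and $v^j$ have no low components, and $N(e_Iv^j)=0$.

(c) Any given index $\Pi$ occurs in only finitely many of the $u_i$ and $v^j$.

(d) If $i\ne j$ belong to the same copy of $r$ but to different cells, then $u_i$ and $v^j$ are distant. This is because the later of the two cells is of the third kind.

None of the choices depends on $(\Lambda,T)$. We define
$$
\hat\Lambda^\Pi=\Lambda^\Pi+\sum_{i,j}w_i\,M_{ij}\,v^{j\Pi},\qquad w_i=z^\Sigma u_{i\Sigma}, \tag{5.10}
$$
where $\Lambda^\Pi$ is zero above level $L$. By (c), and because each column of $M$ has finitely many non-zero entries, every component of $\hat\Lambda$ is a finite sum. Property (i) follows from (b).

By (a) and (b) we have $\hat\Lambda\cdot\partial z^I=\Lambda^I$ and $\hat\Lambda\cdot\partial w_j=\sum_iw_iM_{ij}$. Therefore
$$
[\hat\Lambda_1,\hat\Lambda_2]^\Pi=\Lambda_{12}^\Pi+\sum_{i,j}w_i\big(\Lambda_1\cdot\partial M_2-\Lambda_2\cdot\partial M_1+[M_1,M_2]\big)_{ij}\,v^{j\Pi}. \tag{5.11}
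$$
Together with equation (5.7), this is property (iii).

It remains to prove (ii) and admissibility. The matrix of derivatives of $\hat\Lambda$ is
$$
\hat X=\sum_{I,J}\partial_I\Lambda^J\,e_Ie^J+\sum_{i,j}M_{ij}\,u_iv^j+\sum_{I,i,j}w_i\,\partial_IM_{ij}\,e_Iv^j . \tag{5.12}
$$
The first and third terms occupy only the finitely many low rows. For each $\alpha$ they therefore contribute finitely many terms to equation (3.1). The first term gives $N(\Lambda)$, and the third gives zero by (b).

In the second term, consider the $n$th copy of $r(T)$. Its diagonal entries vanish. By (d), entries that join different cells only affect positions $(\Sigma,\Pi)$ at which every $(D_\alpha)_\Pi{}^\Sigma$ is zero. This leaves the entries $(i_n,j_n)$ and $(j_n,i_n)$, which vanish identically for all but finitely many $n$. The first block of $M$ is finite. Thus the second term also contributes finitely many terms, and equations (5.8), (5.9) and (5.5) give
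$$
N(\hat\Lambda)=N(\Lambda)-N(\Lambda)+\sum_n r(T)_{i_nj_n}\tau_n=T . \tag{5.13}
$$
This completes the proof.

### 5.3 The gauge algebra of supergravity

Take $L=0$, and let $\Lambda^\Pi(x)$ have finitely many components, of any levels, with level zero part $\xi^\mu$. On a vierbein that depends only on $x^\mu$ it acts as $\xi^\mu\partial_\mu+D(T)$, with $T=N(\Lambda)$. The ancillary transformations generated by commutators of these are local $E_{11}$ rotations [8,9], so they have the same form with $\xi=0$.

Such operators obey the algebra (5.1). For example, a diffeomorphism and a three form gauge transformation give $T_{12}=N(L_\xi\lambda)$, where $L_\xi$ is the ordinary Lie derivative. Two three form gauge transformations give
$$
T_{12}=2\,\partial_{\mu_1}\lambda_{1\,\mu_2\mu_3}\,\partial_{\mu_4}\lambda_{2\,\mu_5\mu_6}\,R^{\mu_1\ldots\mu_6}, \tag{5.14}
$$
which is a six form gauge transformation.

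The map $(\xi,T)\to\hat\Lambda$ is injective by (i) and (ii), and it preserves brackets by (iii). Hence **this entire gauge algebra, at all levels, is realised by transformations of the form (3.2) acting on an unconstrained vierbein.** They reduce to the usual transformations when the vierbein depends only on $x^\mu$. The ancillary transformations need not be added separately. They are the transformations (3.2) with parameters (5.10) and $\xi=0$.

### 5.4 Infinitely many coordinates are needed

The parameters (5.10) involve infinitely many coordinates, and this cannot be avoided. Suppose that a Lie algebra of admissible parameters has $C=0$. Suppose also that it contains 165 parameters which vanish at a point $z_0$ and whose values of $N$ there are the 165 generators $R^{a_1a_2a_3}$. This is the behaviour at the origin of three form gauge parameters linear in $x^\mu$.

On the subalgebra of parameters that vanish at $z_0$, equations (3.3) and (3.5) show that both $\Lambda\to X(z_0)$ and $\Lambda\to N(z_0)$ are homomorphisms. The second factors through the first. Finitely many matrices of finite rank generate a finite dimensional algebra, since all their products vanish on the intersection of the kernels and take values in the sum of the images. However, the $R^{a_1a_2a_3}$ generate all the positive levels of $E_{11}$.

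Hence at least one of the 165 matrices $X(z_0)$ has infinite rank. That parameter has infinitely many components and depends on infinitely many coordinates.

## 6. The IIA theory at level zero

The IIA theory at level zero has $2D$ coordinates $z^\Pi=(x^\mu,y_{\dot\mu})$, with $D=10$. Their indices are raised and lowered with the $SO(D,D)$ metric. Let $X^T$ be the transpose with respect to this metric, so that $(X^T)_\Sigma{}^\Pi=\partial^\Pi\Lambda_\Sigma$. By equation (5.2.2) of [13], the element $N(X)$ acts on the vierbein as the matrix
$$
X-X^T-\tfrac12\,{\rm tr}X . \tag{6.1}
$$
The condition $C=0$, which is necessary by the argument of section three, becomes
$$
Q(X_1,X_2)\equiv X_1X_2^T+X_1^TX_2-X_2X_1^T-X_2^TX_1=0 . \tag{6.2}
$$
This is equation (5.3.4) of [13].

If a set of parameters satisfies equation (6.2) in pairs, then their matrices $X$ at any one point span a vector space $U$ on which $Q$ vanishes. In appendix A we prove that

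**for $D\ge5$, a vector space of matrices on which $Q$ vanishes has dimension at most $D^2+1$.**

The bound is sharp. It is attained by the Lie algebra consisting of the diffeomorphisms $\xi^\mu(x)$ and the dilatation $\Lambda^\Pi=z^\Pi$.

For the usual diffeomorphisms and two form gauge transformations, the matrix (6.1) at a point determines $\partial_\mu\xi^\nu$ and $\partial_{[\mu}\Lambda_{\nu]}$, and these are arbitrary. Any parameters that reproduce these values of $N$, even at a single point, must therefore have
$$
\dim U\ge D^2+\tfrac12D(D-1). \tag{6.3}
$$
For $D=10$ this is 145, while the bound is 101. Thus **no choice of dependence on $y_{\dot\mu}$ makes the diffeomorphisms and two form gauge transformations of Siegel theory close on unconstrained fields.**

The twenty coordinates of this theory have levels zero and one in eleven dimensions. Section five with $L=1$ therefore completes all its parameters within E theory. The obstruction is caused by the truncation.

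## 7. Discussion

Reference [13] reduced closure on unconstrained fields to an equation for the parameters. We have shown that this equation is necessary, and that it has Lie algebras of solutions whose parameters are arbitrary up to any chosen level. These include the gauge transformations of supergravity. The balancing mechanism suggested by West therefore works in the full theory. It needs infinitely many coordinates, and it fails in Siegel theory.

This also bears on the question raised in [14]. Closure implies no relation among the components of the parameters up to a given level, regarded as functions of the coordinates up to that level. Any solution of the conditions of [14], truncated in this way, can be completed without changing those components.

The construction has limitations. The level $L$ is arbitrary but must be fixed in advance, and the choice of the $u_i$ and $v^j$ is neither unique nor covariant. We have considered only the vierbein, and not the additional constrained fields of reference [9]. Finally, the full algebra of section 5.1 contains every local rotation $T$, and these can remove any linearised field that depends only on the low coordinates. Closure alone therefore cannot select the physical gauge symmetry. That selection must come from the invariance of the equations of motion, and it remains open which of the completed transformations preserve them.

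## Appendix A. The bound for $SO(D,D)$

We complexify and take a basis $e_a$, $a=\pm1,\ldots,\pm D$, with $(e_a,e_b)=\delta_{a,-b}$. The vector $e_a$ has weight $\epsilon_a=-\epsilon_{-a}$. We identify $f\otimes g$ with the matrix that sends a vector $k$ to $f\,(g,k)$, and we write $f\wedge g=f\otimes g-g\otimes f$. Then
$$
Q(f\otimes g,f'\otimes g')=(g,g')\,f\wedge f'+(f,f')\,g\wedge g' . \tag{A.1}
$$
Put $X_{ab}(p,q)=p\,e_a\otimes e_b+q\,e_b\otimes e_a$. For distinct $|a|,|b|,|c|$, equation (A.1) gives
$$
Q\big(X_{ab}(p,q),X_{c,-b}(p',q')\big)=(pp'+qq')\,e_a\wedge e_c, \tag{A.2}
$$
$$
Q\big(X_{ab}(p,q),X_{-a,-b}(p',q')\big)=(pp'+qq')(e_a\wedge e_{-a}+e_b\wedge e_{-b}), \tag{A.3}
$$
$$
Q\big(X_{ab}(p,q),e_{-b}\otimes e_{-b}\big)=(p+q)\,e_a\wedge e_{-b}. \tag{A.4}
$$

Since $Q(1,X)=0$ for every $X$, we may assume that $U$ contains the identity. The spaces of a given dimension which contain the identity, and on which $Q$ vanishes, form a closed $SO(2D,{\bf C})$ invariant subset of a Grassmannian. The Borel fixed point theorem states that a connected solvable algebraic group acting on a non-empty projective variety has a fixed point [19].

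We may therefore assume that $U$ is invariant under a Borel subgroup. It is then a sum of weight spaces, and it is preserved by the raising operators $e_k\wedge e_{\pm j}$ with $0<k<j$. The operator $e_a\wedge e_b$ acts on each tensor factor by $e_{-b}\to e_a$ and $e_{-a}\to-e_b$. We denote by $d(a,b)$ the dimension of $U$ at the weight $\epsilon_a+\epsilon_b$, and we examine each type of weight in turn.

*Negative roots do not occur.* Suppose that $U$ contains $X_{a,-j}(p,q)\neq0$ with $0<j<|a|$. Acting twice with $e_j\wedge e_{-a}$ shows that $U$ contains $X_{j,-a}(p,q)=X_{-a,j}(q,p)$. Equation (A.3) then gives $pq=0$, so $p+q\ne0$. Acting on the original element with $e_j\wedge e_a$ gives $-(p+q)\,e_a\otimes e_a$. By equation (A.4) this is incompatible with $X_{j,-a}(p,q)$.

*The weights $2\epsilon_a$.* For $0<j<D$, the operator $e_j\wedge e_D$ raises $e_{-j}\otimes e_{-j}$ to a non-zero element whose weight is a negative root. So $e_{-j}\otimes e_{-j}$ is absent. By equation (A.1), $e_D\otimes e_D$ and $e_{-D}\otimes e_{-D}$ cannot both occur. Each $|a|$ thus contributes at most one dimension, and the total from these weights is $n_2\le D$.

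*Positive roots.* Equation (A.2) implies that $d(k,j)+d(k',-j)\le2$ for distinct $k,k'$ in $\{1,\ldots,j-1\}$. For $j\ge3$ we pair each $k$ with its cyclic successor $k'$. The roots $\epsilon_k\pm\epsilon_j$ with $k<j$ then contribute at most $2(j-1)$. For $j=2$ they contribute at most $2+d$, where $d\equiv d(1,-2)\le2$. The total is
$$
n_1\le D(D-1)+d . \tag{A.5}
$$

*The weight zero.* Let $H=\sum_ch_c\,e_c\otimes e_{-c}$ belong to $U$. A raising operator $e_a\wedge e_b$ sends it to
$$
X_{ab}(p,q),\qquad p=h_{-b}-h_a,\quad q=h_b-h_{-a}. \tag{A.6}
$$
Equation (A.1) gives $Q(H,X_{ab}(p,q))=-2pq\,e_a\wedge e_b$, so $pq=0$. Using this for $(a,b)=(k,j)$ and $(k,-j)$, we find that three of the four numbers $h_{\pm k},h_{\pm j}$ are equal, for all $k<j$.

It follows that $h_j\ne h_{-j}$ for at most one $j$, and that all the $h_c$ are equal with at most one exception. The space $U$ cannot contain two different matrices $e_c\otimes e_{-c}$, because a combination of them would have three distinct eigenvalues. So the weight zero contributes $n_0\le2$, with equality only if some $e_c\otimes e_{-c}$ lies in $U$.

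We have $\dim U=n_0+n_1+n_2$, and there are three cases. In the first two $d>0$. If $X_{1,-2}(p,q)\in U$, then acting with $e_2\wedge e_b$ for $|b|\ge3$, and then with $e_2\wedge e_{-3}$, shows that $X_{1b}(p,q)\in U$ for all $|b|\ge2$.

1. Suppose some such element has $p+q\ne0$. Equation (A.4) excludes $e_b\otimes e_b$ for all $|b|\ge2$, so $n_2\le1$. Hence $\dim U\le D^2-D+5\le D^2$.

2. Suppose $d>0$ but all such elements have $p+q=0$, so that $d=1$. Equation (A.2) forces every element of weight $\epsilon_k\pm\epsilon_j$, with $2\le k<j$, to be symmetric. Applying it again gives $d(k,j)+d(k',-j)\le1$ for distinct $k,k'$ in $\{2,\ldots,j-1\}$. This lowers the bound for one of our pairs at $j=4$ and two at $j=5$. Hence $n_1\le D(D-1)-2$ and $\dim U\le D^2$.

3. Suppose $d=0$. If $n_0=1$, then $\dim U\le D^2+1$ at once. If $n_0=2$, then $U$ contains some $e_c\otimes e_{-c}$. We have $j\equiv|c|\neq1$, since otherwise equation (A.6) with $(a,b)=(1,-2)$ would give $d>0$. Equation (A.6) with $(a,b)=(1,\pm j)$ gives elements with $p+q=1$. Equation (A.4) then excludes both $e_j\otimes e_j$ and $e_{-j}\otimes e_{-j}$. Hence $n_2\le D-1$, and again $\dim U\le D^2+1$.

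This proves the bound.
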